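\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\TTT}{\mathsf{T}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Stab}{\mathrm{Stab}}
\renewcommand{\Im}{\operatorname{Im}}
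\renewcommand{\Re}{\operatorname{Re}}

\title{Fuchsian singularities and generators for the autoequivalence groups of elliptic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be an elliptic K3 surface with a section, for example any K3 surface of Picard number at least 12. We prove that the group of autoequivalences of $D^b(Y)$ preserving Bridgeland's component of stability conditions is generated by the standard autoequivalences, the twists along smooth rational curves and the twist along the structure sheaf. Every stable spherical bundle is obtained from a line bundle on a rational curve by these operations. For the very general K3 surfaces attached to the three minimal triangle singularities, the factors of the Coxeter functor generate this group together with the shift and finitely many automorphisms.
\end{abstract}

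\section*{Introduction}
W.~Ebeling and D.~Ploog \cite{EP} attached a Coxeter--Dynkin diagram to every Fuchsian singularity of genus 0 and recovered the Poincar\'e series from Coxeter elements. When the singularity is negatively smoothable, they realised the vertices of the diagram by spherical sheaves on a K3 surface $Y$. One vertex is the structure sheaf, and the others are line bundles on rational curves. The product of the corresponding spherical twists is a functor lifting the Coxeter element.

In singularity theory such a diagram governs the whole monodromy group. For most hypersurface singularities the reflections at its vertices generate an arithmetic group, and every root of divisibility one is a vanishing cycle \cite{E}. It is natural to ask for the categorical versions of these statements. Do the twists along $\calO_Y$ and along rational curves account for all autoequivalences, and do they produce all spherical objects?

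T.~Bridgeland \cite{Br} described the autoequivalences which act trivially on cohomology and preserve a distinguished component of the space of stability conditions. They are the deck transformations of a covering of a hyperplane complement. The generators coming from his chamber structure involve twists along spherical vector bundles of unbounded rank. For Picard number one the group was determined by A.~Bayer and Bridgeland \cite{BB}, and there the structure sheaf is in general far from sufficient.

We show that both questions have a positive answer, for Bridgeland's component, as soon as $Y$ has an elliptic fibration with a section. This includes all K3 surfaces of Picard number at least 12 and the surfaces of \cite{EP} for all smoothable triangle singularities. The proof uses complex analysis. The proposed generators define an intermediate covering which has a section near a cusp. We extend this section to the whole period domain by applying Bochner's tube theorem and the modular group of the fibration in turn. The same argument gives generators for the fundamental groups of the moduli spaces of polarised K3 surfaces.

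\section{K3 surfaces and Fuchsian singularities}\label{sec:setup}
Let $Y$ be a complex projective K3 surface and $\Lambda=\Pic(Y)$. The Mukai vector $v$ identifies the numerical K-group of $Y$, equipped with the negative of the Euler form, with the lattice
\begin{equation}\label{eq:mukai}
N=\ZZ\oplus\Lambda\oplus\ZZ,\qquad
\langle (r,c,n),(r',c',n')\rangle=c\cdot c'-rn'-r'n .
\end{equation}
A \emph{root} is a vector of square $-2$. We call $Y$ \emph{Jacobian} if it has an elliptic fibration with a section. This is equivalent to $\Lambda$ containing a unimodular hyperbolic plane $U$, and it holds whenever $\Lambda$ has rank at least 12 \cite[Chapter~14, \S3]{HK3}.

\paragraph{Twists and stability conditions.}
An object $F\in D^b(Y)$ with $\Ext^*(F,F)\cong H^*(S^2,\CC)$ is \emph{spherical}. Its twist $\TTT_F$ is an autoequivalence which acts on cohomology as the reflection in the root $v(F)$ \cite{ST}. For a smooth rational curve $C\subset Y$ we have
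\[ v(\calO_Y)=(1,0,1),\qquad v(\calO_C(k))=(0,C,k+1), \]
and by \cite[Lemma~4.15]{IU}
\begin{equation}\label{eq:IU}
\TTT_{\calO_C(k-1)}\TTT_{\calO_C(k)}\cong -\otimes\calO_Y(C).
\end{equation}

Let $\calU$ be the set of stability conditions, in the sense of \cite{Br} and with the support property, for which all skyscraper sheaves are stable of the same phase. It is open and connected, and $\Stab^\dagger$ denotes the component containing it. We write $\Aut^\dagger$ for the group of autoequivalences of $D^b(Y)$ preserving $\Stab^\dagger$, and $\Aut^\dagger_0$ for the subgroup acting trivially on $H^*(Y,\ZZ)$. Shifts, line bundles and automorphisms preserve $\calU$ and so belong to $\Aut^\dagger$.

We call a spherical object \emph{stable} if it is stable for some point of $\Stab^\dagger$. Slope stable spherical vector bundles are stable in this sense, by \cite[Theorem~0.2]{Hab}.

\paragraph{Configurations at infinity.}
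A Fuchsian singularity of genus 0 has a signature $2\le\alpha_1\le\dots\le\alpha_r$ with $\sum 1/\alpha_i<r-2$. Let $\calE$ be the tree of smooth rational $(-2)$-curves which consists of a central curve $E$ and $r$ chains of lengths $\alpha_i-1$ attached to it. A negative smoothing of the singularity yields a K3 surface $Y$ containing $\calE$. The Coxeter functor $\varphi_+$ of \cite{EP} is the product of the twists along the sheaves
\begin{equation}\label{eq:basis}
\calO_C(-1)\quad(C\text{ a component of }\calE),\qquad \calO_E,\qquad \calO_Y .
\end{equation}

Suppose that $\alpha_r\ge3$, which is automatic for $r=3$. Then $\calE$ contains the configuration of one of the signatures
\[ (2,3,7),\quad (2,4,5),\quad (3,3,4),\quad (2,2,2,3). \]
Each of these is an affine Dynkin diagram with one further vertex attached to a vertex of multiplicity one. The null root and this further curve span a copy of $U$, so $Y$ is Jacobian.

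\section{Generators and spherical objects}
Let $G$ be the group of autoequivalences of $D^b(Y)$ generated by the double shift, the tensor products with line bundles, the twist $\TTT_{\calO_Y}$ and the twists $\TTT_{\calO_C(k)}$ for all smooth rational curves $C$ and all $k\in\ZZ$. By \eqref{eq:IU} it is enough to take $k=-1$.

\begin{theorem}\label{thm:main}
Let $Y$ be a Jacobian K3 surface.
\begin{itemize}
\item[{\rm(i)}] The group $G$ contains $\Aut^\dagger_0$.
\item[{\rm(ii)}] The group $\Aut^\dagger$ is generated by $G$ and $\Aut(Y)$.
\item[{\rm(iii)}] Up to shift, every stable spherical object $F$ lies in the $G$-orbit of a sheaf $\calO_C(k)$. If $\langle v(F),N\rangle=\ZZ$, then up to shift $F$ lies in the $G$-orbit of $\calO_Y$.
\end{itemize}
\end{theorem}

The image of the autoequivalence group in the isometry group of $H^*(Y,\ZZ)$ is known \cite{HMS}, and on cohomology part (ii) is a consequence of Eichler's criterion. So the main point is (i). Part (iii) is a counterpart for K3 surfaces of the constructibility of exceptional sheaves on del Pezzo surfaces \cite{KO}. It lifts Ebeling's description of vanishing cycles \cite{E} from classes to objects.

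Bridgeland conjectured that $\Aut^\dagger$ is the full group of autoequivalences and that $\Stab^\dagger$ is simply connected. This is proved in \cite{BB} for Picard number one. For higher Picard number, Y.-W.~Fan, T.-J.~Lee and C.~Li \cite{FLL} have reduced contractibility to a convexity statement, whose proof they announce, and G.~Ouchi \cite{Ou} has shown that the autoequivalences permute the components transitively. We neither use nor prove the conjecture. Its first half would allow one to drop the dagger in Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:fuchs}
Theorem~\ref{thm:main} applies to the K3 surface of every negatively smoothable Fuchsian singularity of genus 0 with $\alpha_r\ge3$. Suppose moreover that the signature is $(2,3,7)$, $(2,4,5)$ or $(3,3,4)$ and that $\Pic(Y)$ is spanned by $\calE$. Then $\Aut^\dagger$ is generated by the $12$, $11$ or $10$ factors of $\varphi_+$, the shift and the finite group $\Aut(Y)$. Up to shift, the stable spherical objects form a single orbit under the group generated by these factors.
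\end{corollary}

\begin{proof}
The first assertion was checked in Section~\ref{sec:setup}. In the three special cases, every proper subdiagram of $\calE$ is of finite or affine type. Hence a class meeting all components of $\calE$ non-negatively has non-negative square \cite[\S6.8]{Hum}. So every smooth rational curve belongs to $\calE$. The group $\Aut(Y)$ permutes these curves and therefore fixes an ample class, so it is finite.

By \eqref{eq:IU}, the group generated by the twists along \eqref{eq:basis} contains $-\otimes\calO_Y(E)$. If it contains $-\otimes\calO_Y(C')$ and $C$ is adjacent to $C'$, then conjugation gives all $\TTT_{\calO_C(k)}$, and \eqref{eq:IU} gives $-\otimes\calO_Y(C)$. As $\calE$ is connected, this group and the double shift generate $G$. Finally, every $C$ has a neighbour, so $\langle v(\calO_C(k)),N\rangle=\ZZ$. Now apply (ii) and (iii).
\end{proof}

\begin{remark}
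Some hypothesis on $Y$ is necessary. Let $\Pic(Y)$ have rank one and degree $2d$. Then $G$ and $\Aut(Y)$ act on the upper half plane through the group generated by $\tau\mapsto\tau+1$ and $\tau\mapsto-1/(d\tau)$. For $d\ge5$ this group has infinite covolume, whereas $\Aut^\dagger$ acts through a lattice.
\end{remark}

\section{Proof of the Theorem}

\paragraph{The tube domain.}
In this paragraph and the next one, $\Lambda=U\oplus K$ is an arbitrary even lattice with $K$ negative definite, and $N$ is defined by \eqref{eq:mukai}. Let $f,g$ be a basis of $U$ with $f^2=g^2=0$ and $f\cdot g=1$. Put
\[ \calC=\{\omega\in\Lambda_\RR\mid\omega^2>0,\ \omega\cdot f>0\},\qquad
   \calD=\Lambda_\RR+i\calC . \]
For $w=\beta+i\omega\in\calD$ let $e^w=(1,w,w^2/2)$ and
\[ Z_w(r,c,n)=\langle e^w,(r,c,n)\rangle=w\cdot c-n-rw^2/2 . \]
The divisors $\{Z_w(\delta)=0\}$ of the roots $\delta\in N$ form a locally finite family. Let $\Delta$ be their union, and write $A^\circ=A\setminus\Delta$ for $A\subset\calD$. If $A$ is open and connected, then so is $A^\circ$.

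Suppose that $\delta=(r,c,n)$ is a root with $r>0$ and $Z_w(\delta)\in\RR_{\le0}$. Write $e^{-\beta}\delta=(r,c',n')$. Then $c'\cdot\omega=0$ and $n'\ge r\omega^2/2$. Hence $c'^2\le0$ and
\begin{equation}\label{eq:height}
r^2\omega^2\le 2rn'=2+c'^2\le2 .
\end{equation}
This bounds $r$, $c'$ and $n'$, so the sets $\{Z_w(\delta)\in\RR_{\le0}\}$ with $r>0$ are also locally finite. None of them meets the tube
\[ \calV=\{w\in\calD\mid\omega^2>2\}. \]

The group $\mathrm{O}^+(N)$ of isometries preserving the orientation of positive planes acts on $\calD$ by $\gamma e^w\in\CC^*e^{\gamma w}$. For $c\in\Lambda$, multiplication by $e^c$ is an isometry $t_c$ with $t_c(w)=w+c$. The reflection $\iota$ in $(1,0,1)$ is given by
\[ \iota(r,c,n)=(-n,c,-r),\qquad \iota(w)=-2w/w^2 . \]
Let $\Gamma$ be the group generated by $\iota$ and all $t_c$. Let $\Gamma_1\subset\Gamma$ be generated by $t_g$ and $t'_f=\iota t_f\iota$. We have
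\begin{equation}\label{eq:tprime}
t'_f(r,c,n)=(r-c\cdot f,\ c-nf,\ n).
\end{equation}

Write $w=\tau g+\tau'f+z$ with $z\in K_\CC$. The group $\mathrm{SL}_2(\ZZ)$ acts on $\calD$ by the usual formula
\begin{equation}\label{eq:jacobi}
(\tau,\tau',z)\longmapsto
\Big(\frac{a\tau+b}{c\tau+d},\ \tau'+\frac{cz^2}{2(c\tau+d)},\ \frac{z}{c\tau+d}\Big).
\end{equation}
The elements $t_g$ and $t'_f$ act as
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
So $\Gamma_1$ induces precisely the transformations \eqref{eq:jacobi}. Define positive functions on $\calD$ by
\[ y=\omega\cdot f=\Im\tau,\qquad u=\frac{\omega^2}{2y}. \]
Then
\begin{equation}\label{eq:plane}
\omega=yh+uf\quad\text{for a real vector $h$ with } h^2=0,\ h\cdot f=1,
\end{equation}
and $\calV=\{uy>1\}$. Since $\langle e^w,e^{\bar w}\rangle=2\omega^2$, formula \eqref{eq:tprime} shows that $t'_f$ divides both $\omega^2$ and $y$ by $|1-\tau|^2$. Thus $u$ is $\Gamma_1$-invariant, and so are the tubes
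\[ \calH_t=\{u>t\},\qquad t>0. \]

Fix $\omega_0\in\calC$ which is orthogonal to no root of $\Lambda$ and satisfies
\[ \omega_0^2=2,\qquad \omega_0\cdot f<1 . \]
By \eqref{eq:height}, the only root of positive rank with $Z_{i\omega_0}(\delta)\in\RR_{\le0}$ is $(1,0,1)$. No root of rank zero vanishes at $i\omega_0$. Let $Q'$ be a small ball around $i\omega_0$ in the quadric $w^2=-2$, and for small $\varepsilon>0$ put
\[ Q=\{e^{\xi/2}w'\mid w'\in Q',\ \xi\in\CC,\ |\xi|<\varepsilon\}. \]
On this neighbourhood of $i\omega_0$, the involution $\iota$ is $\xi\mapsto-\xi$, and $Q\cap\Delta=\{\xi=0\}$.

\paragraph{An analytic result.}
Sections of coverings are understood to be continuous, and hence holomorphic. We shall often use that two sections over a connected set coincide if they agree at one point.

\begin{lemma}\label{lem:tube}
Let $M'\to\calD^\circ$ be a connected covering. Let $B\subset\calC$ be open and connected, with convex hull $\widehat B$. Then every section over $(\Lambda_\RR+iB)^\circ$ extends to a section over $(\Lambda_\RR+i\widehat B)^\circ$.
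\end{lemma}

\begin{proof}
By Bochner's tube theorem \cite[Theorem~2.5.10]{Ho}, the envelope of holomorphy of $A=\Lambda_\RR+iB$ is $\widehat A=\Lambda_\RR+i\widehat B$. A theorem of Grauert and Remmert (\cite{GR}, \cite[Theorem~3.4.7]{JP}) states that, for an analytic subset $S$ of pure codimension one in the envelope $\widehat A$ of a domain $A$, the envelope of $A\setminus S$ is $\widehat A\setminus S$. So every holomorphic function on $A^\circ$ extends to $\widehat A^\circ$.

The manifold $\calD^\circ$ is Stein, being the complement of a hypersurface in a convex domain. Hence its covering $M'$ is Stein \cite{St}, and we can embed $M'$ as a closed submanifold in some $\CC^m$. A section over $A^\circ$ then extends to a holomorphic map $\widehat A^\circ\to\CC^m$. By the identity theorem, applied to global equations of $M'$, the extension takes values in $M'$. For the same reason it is a section.
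\end{proof}

\begin{proposition}\label{prop:cover}
Let $M'\to\calD^\circ$ be a connected covering with an action of $\Gamma$ lifting the action on $\calD^\circ$. Assume that
\begin{itemize}
\item[{\rm(a)}] there is a section $s$ over $\calV^\circ$ which commutes with all $t_c$;
\item[{\rm(b)}] there is a section over $Q^\circ$ which commutes with $\iota$ and agrees with $s$ at the points $i(\omega_0+\lambda f)$ for small $\lambda>0$.
\end{itemize}
Then $M'\to\calD^\circ$ is an isomorphism.
\end{proposition}

\begin{proof}
It suffices to construct a section over all of $\calD^\circ$.

\smallskip\noindent
\emph{Step 1. There is a point $w\in\calV^\circ$ with $t'_fw\in\calV^\circ$ and $s(t'_fw)=t'_fs(w)$.}

Write $\omega_0=R^{-1}h+Rf$ as in \eqref{eq:plane}. Then $R>1$, and $h=g+a-\frac12a^2f$ for some $a\in K_\RR$. Consider the complex surface $\Pi\subset\calD$ of all points
\[ \Psi(\zeta,\eta)=\eta f-\zeta^{-1}h,\qquad \Im\zeta>1,\quad \Im\eta>1 . \]
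We have $\Psi(\zeta,\eta)^2=-2\eta/\zeta$ and $i\omega_0=\Psi(iR,iR)$. Furthermore,
\[ \iota\Psi(\zeta,\eta)=\Psi(\eta,\zeta),\quad
   t_f\Psi(\zeta,\eta)=\Psi(\zeta,\eta+1),\quad
   t'_f\Psi(\zeta,\eta)=\Psi(\zeta+1,\eta). \]

We claim that $\Pi\cap\Delta=\{\eta-\zeta\in\ZZ\}$. The point $\Psi(\zeta,\eta)$ is the image of $\zeta g+\eta f-a$ under the transformation \eqref{eq:jacobi} with matrix
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
The latter point lies in $\calV$, so only roots $(0,mg+m'f+k,n)$ with $k\in K$ can vanish there. The conditions for this are
\[ m\eta+m'\zeta-k\cdot a=n,\qquad 2mm'+k^2=-2 . \]
If $(m,m')\ne(0,0)$, imaginary parts give $mm'<0$. Then $mm'=-1$ and $k=0$, and we obtain exactly the lines $\eta-\zeta\in\ZZ$. If $m=m'=0$, then $k\cdot a\in\ZZ$, and $k-(k\cdot a)f$ is a root of $\Lambda$ orthogonal to $f$ and $h$. This contradicts the choice of $\omega_0$ and proves the claim.

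Let
\[ \ell=\{\zeta=iR\}=\{i\omega_0+xf\mid \Im x>1-R\}\subset\Pi . \]
The function $x=\eta-\zeta$ defines homotopy equivalences from both $\Pi^\circ$ and $\ell^\circ$ to $\CC\setminus\ZZ$. The half plane $\Im x>0$ of $\ell$ lies in $\calV^\circ$, so $s$ is defined on it. By (b), this section extends over a small punctured disc around $x=0$. By (a), it then extends over a punctured disc around every integer. The union of the half plane and these punctured discs is included in $\ell^\circ$ by a homotopy equivalence. So the section extends to a section $\tilde s$ over $\Pi^\circ$.

Now $\Pi^\circ$ is connected and invariant under $t_f$ and $\iota$. The section $\tilde s$ commutes with $t_f$ on the half plane and with $\iota$ near $i\omega_0$. Hence it commutes with both everywhere, and therefore with $t'_f$. The set
\[ \Pi\cap\calV=\{\Im\zeta>1,\ \Im\eta>|\zeta|^2/\Im\zeta\} \]
is connected and disjoint from $\Delta$, so $\tilde s=s$ on it. For large $R'$ it contains both $w=\Psi(iR,iR')$ and $t'_fw$.

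\smallskip\noindent
\emph{Step 2. There is a $\Gamma_1$-equivariant section over $\calH_2^\circ$ which agrees with $s$ on $(\calH_2\cap\calV)^\circ$.}

For $\gamma\in\Gamma_1$, the section $s^\gamma=\gamma s\gamma^{-1}$ is defined over $(\gamma\calV)^\circ$, and
\[ \gamma\calV=\{u>1/\Im(\gamma^{-1}\tau)\}. \]
A finite intersection of such sets has the form $\{u>\psi(\tau)\}$ with $\psi$ continuous, so it is non-empty and connected. It follows that agreement of $s^\gamma$ and $s^{\gamma'}$ on their common domain is an equivalence relation on $\Gamma_1$. This relation is invariant under left multiplication. By (a) and Step 1, both generators $t_g$ and $t'_f$ are equivalent to the identity. Hence all the $s^\gamma$ glue. Every $\tau$ is $\mathrm{SL}_2(\ZZ)$-equivalent to a point of imaginary part greater than $1/2$, so the sets $\gamma\calV$ cover $\calH_2$.

\smallskip\noindent
\emph{Step 3. Let $0<t\le2$ and $t_1=t-t^2/8$. A $\Gamma_1$-equivariant section $s_t$ over $\calH_t^\circ$ which agrees with $s$ extends to a section over $\calH_{t_1}^\circ$ with the same properties.}

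The sections $s_t$ and $s$ define a section over $(\Lambda_\RR+iB)^\circ$, where
\[ B=\{u>t\}\cup\{uy>1\}\subset\calC . \]
This set is open and connected. For fixed $h$ in \eqref{eq:plane}, the numbers $(y,u)$ are linear coordinates on the plane spanned by $h$ and $f$. Adding any vector with positive coordinates to $(0,t)$ or to $(2/t,t/2)$ gives a point of $B$. Moreover,
\[ \Big(1-\frac t4\Big)(0,t)+\frac t4\Big(\frac2t,\frac t2\Big)=\Big(\frac12,t_1\Big). \]
So $\widehat B$ contains all $\omega$ with $y>1/2$ and $u>t_1$. By Lemma~\ref{lem:tube}, we get a section $s'$ over $A^\circ$, where
\[ A=\{w\in\calD\mid y>1/2,\ u>t_1\}, \]
and $s'=s_t$ on $(A\cap\calH_t)^\circ$.

The translates $\gamma A$ with $\gamma\in\Gamma_1$ cover $\calH_{t_1}$. Each component of $\gamma A\cap\gamma'A$ is stable under increasing $\Im\tau'$, so it meets $\calH_t$. There both $\gamma s'\gamma^{-1}$ and $\gamma's'\gamma'^{-1}$ equal $s_t$. Hence the translates of $s'$ glue to an equivariant section over $\calH_{t_1}^\circ$. It agrees with $s$ because $\calH_{t_1}\cap\calV$ is connected.

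\smallskip
The iterates of $2$ under $t\mapsto t-t^2/8$ decrease to $0$, and $\calD=\bigcup_{t>0}\calH_t$. So Steps 2 and 3 give a section over $\calD^\circ$.
\end{proof}

\paragraph{Geometrical model for the covering.}
Let $Y$ be Jacobian, with fibre class $f$ and section $C_0$, and put $g=C_0+f$. We take $\omega_0$ to be ample. This is possible by adding a large multiple of $f$ to an ample class and rescaling. Let $W\subset\mathrm{O}(\Lambda)$ be the Weyl group. It is generated by the reflections in the smooth rational curves, and the ample cone is one of its chambers in $\calC$.

Let $\calP^+\subset N_\CC$ be the set of vectors whose real and imaginary parts span a positive plane, oriented as for $e^{i\omega_0}$. Let $\calP_0^+$ be the complement in $\calP^+$ of the hyperplanes orthogonal to roots. Then $\calP^+_0/\mathrm{GL}_2^+(\RR)=\calD^\circ$. We need the following results of \cite{Br}.

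\begin{itemize}
\item[(B1)] (Theorem 1.1.) The central charge defines a Galois covering $\Stab^\dagger\to\calP^+_0$ with group $\Aut^\dagger_0$. Dividing by the universal cover of $\mathrm{GL}_2^+(\RR)$ gives a connected Galois covering $M\to\calD^\circ$ with group $\Aut^\dagger_0/\langle[2]\rangle$, and $\Aut^\dagger$ acts on $M$.

\item[(B2)] (\S10 and Proposition 11.2.) The image of $\calU$ in $M$ is the image of a section $s_0$ over
\[ \calL=\{w\mid\omega\text{ ample},\ Z_w(\delta)\notin\RR_{\le0}\text{ for all roots $\delta$ of positive rank}\}. \]

\item[(B3)] (Theorem 12.1 and the proof of Proposition 13.2.) A general boundary point $\sigma$ of $\calU$ is of one of two types.
\begin{itemize}
\item[(A)] There is a spherical bundle $F$ such that the stable factors of $\calO_x$ are $F$ and $\TTT_F(\calO_x)$ for all $x\in Y$, or are $F[2]$ and $\TTT_F^{-1}(\calO_x)$ for all $x\in Y$.
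\item[(C)] There are a smooth rational curve $C$ and an integer $k$ such that the stable factors of $\calO_x$ for $x\in C$ are $\calO_C(k+1)$ and $\calO_C(k)[1]$. A twist along a line bundle on $C$, or its inverse, maps $\sigma$ to a boundary point of $\calU$.
\end{itemize}
\end{itemize}

\begin{lemma}\label{lem:walls}
The sheaves $\calO_Y$ and $\calO_C(k)$ are stable, and $G\subset\Aut^\dagger$. Put $G_0=G\cap\Aut^\dagger_0$. Then the covering $M'=M/G_0$ of $\calD^\circ$ satisfies the assumptions of Proposition~\ref{prop:cover}.
\end{lemma}

\begin{proof}
We first examine two kinds of boundary points of $\calU$.

Let $C$ be a smooth rational curve. It defines a facet of the ample cone. Let $w_1$ be a very general point of $\calV$ with imaginary part in this facet. The limit $\sigma_1$ of $s_0$ at $w_1$ is a general boundary point. No class of non-zero rank has real charge at $w_1$, and $C$ is the only curve with real charge. So $\sigma_1$ is of type (C) for the curve $C$. The charges of the two stable factors have the same sign, which forces $k+1<\Re w_1\cdot C<k+2$. Thus every $k$ occurs, and all $\calO_C(k)$ are stable. By (B3) one of their twists lies in $\Aut^\dagger$, and by \eqref{eq:IU} all of them do.

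Next, we have $Z_w(1,0,1)=e^\xi-1$ on $Q$. If $Q$ is small enough, it follows that
\[ Q\cap\calL=\{\xi\notin\RR_{\le0}\}. \]
Let $\sigma_2$ be the limit of $s_0$, from the side $\Im\xi>0$, at a very general point with $\xi\in\RR_{<0}$. Such points fill an open part of the real hypersurface $\beta\cdot\omega=0$, so the only classes with real charge are the $(r,0,n)$. Hence $\sigma_2$ is of type (A) with $v(F)=(1,0,1)$, that is, $F=\calO_Y$. So $\calO_Y$ is stable, and $\Theta\sigma_2\in\calU$ for one of the two functors $\Theta=\TTT_{\calO_Y}^{\pm1}$. This proves $G\subset\Aut^\dagger$. As $\calU$ is open, (B2) gives
\begin{equation}\label{eq:halfturn}
\Theta s_0(w)=s_0(\iota w)
\end{equation}
at some point of $Q$ with $\Im\xi>0$, and hence at all such points.

The group $G$ acts trivially on the transcendental lattice. So $G/G_0$ is a subgroup of $\mathrm{O}^+(N)$. It contains $\Gamma$ and $\Lambda\rtimes W$, and it acts on $M'$. From now on we regard $s_0$ as a section of $M'$.

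We prove (a). The section $s_0$ commutes with the $t_c$, because line bundles preserve $\calU$. If $w\in\calV$ and $\omega$ lies on no wall of $W$, there is a unique $\gamma\in W$ with $\gamma\omega$ ample, and we set $s(w)=\gamma^{-1}s_0(\gamma w)$. This section commutes with $\Lambda\rtimes W$.

Consider $s$ near a point $w_1$ as above. The twist provided by (B3) induces an element $\gamma\in\Lambda\rtimes W$ whose linear part is the reflection in $C$. Thus $\gamma$ fixes $\Im w_1$ and exchanges the two sides of the facet. Since $\gamma\sigma_1$ is a boundary point of $\calU$, it is the limit of $s_0$ at $\gamma w_1$. On the non-ample side of $w_1$ we have $s=\gamma^{-1}s_0\gamma$, so the limit of $s$ from that side is again $\sigma_1$.

Very general points are dense, so the two limits agree over the interior of the whole facet. By equivariance they agree over all facets of all chambers. What remains of $\calV^\circ$ is contained in a locally finite union of real affine subspaces of codimension two. Such a set does not disconnect small balls, over which the covering is trivial. So $s$ extends to $\calV^\circ$.

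We prove (b). On $M'$, the functor $\Theta$ acts as the involution $\iota$. Therefore \eqref{eq:halfturn} gives $\iota s_0\iota=s_0$ on both components of $\{\Im\xi\ne0\}$. The section $s_0$ over $\{\xi\notin\RR_{\le0}\}$ and the section $\iota s_0\iota$ over $\{\xi\notin\RR_{\ge0}\}$ thus glue to an equivariant section over $Q^\circ$. It agrees with $s$ on $Q\cap\calV\subset\calL$.
\end{proof}

\paragraph{Computing the group.}
By Proposition~\ref{prop:cover} and Lemma~\ref{lem:walls}, the group $G_0$ acts transitively on the fibres of $M\to\calD^\circ$. It contains $[2]$, so (B1) gives $G_0=\Aut^\dagger_0$. This is Theorem~\ref{thm:main}~(i).

For (ii) we use Eichler's criterion \cite[Proposition~3.3]{GHS} in the following form. As $\Lambda$ contains $U$, the group generated by the transvections $t_c$ and $\iota t_c\iota$ is transitive on the vectors $x\in N$ of a given square with $\langle x,N\rangle=\ZZ$.

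Let $\Phi\in\Aut^\dagger$. After composing with an element of $G$, we may assume that $\Phi$ fixes $(0,0,1)$. It then maps $(1,0,0)$ to an isotropic vector of rank one, that is, to $e^c$ for some $c\in\Lambda$. After composing with a line bundle, $\Phi$ fixes $(1,0,0)$ too. So it induces a Hodge isometry of $H^2(Y,\ZZ)$, which preserves $\calC$ because $\Phi$ preserves $\calP^+$. After composing with twists $\TTT_{\calO_C(-1)}$, this isometry preserves the ample cone. By the Torelli theorem it comes from an automorphism of $Y$. Now $\Phi$ differs from that automorphism by an element of $\Aut^\dagger_0\subset G$, which proves (ii).

\paragraph{The orbits of spherical objects.}
For (iii) we need the following consequence of (B1), which holds on every K3 surface. Compare the wall-crossing for spherical objects in \cite[\S6]{BM}.

\begin{lemma}\label{lem:orbit}
Two stable spherical objects with the same Mukai vector lie in the same $\Aut^\dagger_0$-orbit.
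\end{lemma}

\begin{proof}
Let $\delta$ be the Mukai vector. Let $\calP_\delta$ be the set of $\Omega\in\calP^+$ which are orthogonal to $\pm\delta$ and to no other root. It is the complement of a locally finite family of complex hyperplanes in $\calP^+\cap\delta^\perp$, so it is connected. Consider the condition
\begin{equation}\label{eq:light}
|\langle\Omega,\delta\rangle|<|\langle\Omega,x\rangle|
\quad\text{for all } x\in N\setminus\{0,\pm\delta\}\text{ with }\langle x,x\rangle\ge-2 .
\end{equation}
It holds on $\calP_\delta$, since $\Omega^\perp\cap N$ is negative definite. It is an open condition, because locally in $\Omega$ only finitely many of these $x$ have charge below a given bound. Let $\mathcal N$ be the component containing $\calP_\delta$ of the set defined by \eqref{eq:light}. Then $\mathcal N\setminus\delta^\perp$ is a connected open subset of $\calP_0^+$.

Let $F$ be $\sigma$-stable of class $\delta$, and let $\Omega$ be the charge of $\sigma$. Stability is an open condition. After perturbing and rotating $\sigma$, we may thus assume that the classes with real charge are exactly the multiples of $\delta$. Put
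\[ \Omega_\lambda=\Omega+\tfrac\lambda2\langle\Omega,\delta\rangle\,\delta,\qquad 0\le\lambda\le1 . \]
The imaginary part is constant. In the Gram matrix of the real and imaginary parts, only the square of the real part changes, and it increases. So $\Omega_\lambda\in\calP_0^+$ for $\lambda<1$, and $\Omega_1\in\calP_\delta$.

Lift this path for $\lambda<1$, starting at $\sigma$. Then $F$ stays stable. Indeed, at a first point where it did not, it would be semistable with at least two stable factors. Their classes would be positive multiples of $\delta$ with sum $\delta$, which is impossible.

So $F$ is stable at some point over $\mathcal N\setminus\delta^\perp$. It stays stable along every lifted path in this set, since a proper stable factor would violate \eqref{eq:light}. Thus any two objects $F,F'$ as in the statement are stable at two points of one fibre of $\Stab^\dagger\to\calP^+_0$. Applying an element of $\Aut^\dagger_0$, we may assume that they are stable at the same point and of the same phase. Now $\chi(F,F')=2$ and Serre duality give a non-zero morphism in one direction, and it is an isomorphism.
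\end{proof}

Let $F$ be a stable spherical object with $v(F)=(r,c,n)$. By \eqref{eq:tprime}, the isometries $t_g$ and $t'_f$ act on the pair $(r,c\cdot f)$ by the two elementary operations of the Euclidean algorithm. So an element of $\Gamma_1$ takes $v(F)$ to a root of rank zero. An element of $W$ takes this root to some $(0,C,k+1)=v(\calO_C(k))$. If $\langle v(F),N\rangle=\ZZ$, then Eichler's criterion also takes $v(F)$ to $v(\calO_Y)$.

All these isometries lift to $G$, which preserves the set of stable spherical objects. The sheaves $\calO_C(k)$ and $\calO_Y$ are stable by Lemma~\ref{lem:walls}. Hence Lemma~\ref{lem:orbit} and (i) prove (iii), and the proof of Theorem~\ref{thm:main} is complete.

\section{Interpretation by monodromy}

\paragraph{Fundamental groups.}
Proposition~\ref{prop:cover} does not require a K3 surface. Let $\Lambda=U\oplus K$ be arbitrary again, and let $\Gamma\subset\Gamma'\subset\mathrm{O}^+(N)$. The orbifold fundamental group $\pi_1^{\rm orb}(\calD^\circ/\Gamma')$ consists of the elements of $\Gamma'$ together with a lift to the universal covering $\widetilde\calD$ of $\calD^\circ$.

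The stabiliser $\Gamma'_\infty$ of $(0,0,1)$ preserves $\calV$. Fix a component $\widetilde\calV\subset\widetilde\calD$ over $\calV^\circ$. The lifts of elements of $\Gamma'_\infty$ which preserve $\widetilde\calV$ form the \emph{local group of the cusp}. Let $\widetilde Q$ be a component over $Q^\circ$ which meets $\widetilde\calV$ above the points $i(\omega_0+\lambda f)$ with $\lambda>0$ small. Let $\theta$ be the lift of $\iota$ which acts on $\widetilde Q$ by increasing $\arg\xi$ by $\pi$.

\begin{corollary}\label{cor:pi1}
The group $\pi_1^{\rm orb}(\calD^\circ/\Gamma')$ is generated by the local group of the cusp and the single element $\theta$.
\end{corollary}

\begin{proof}
Let $H$ be the subgroup they generate, and put $H_0=H\cap\pi_1(\calD^\circ)$. Eichler's criterion gives $\Gamma'=\Gamma\cdot\Gamma'_\infty$, so $H/H_0=\Gamma'$. This group acts on $M'=\widetilde\calD/H_0$.

The stabiliser of $\widetilde\calV$ in $\pi_1(\calD^\circ)$ lies in $H_0$. So does the stabiliser of $\widetilde Q$, which is generated by $\theta^2$. Hence the images of $\widetilde\calV$ and $\widetilde Q$ in $M'$ are sections satisfying (a) and (b). By Proposition~\ref{prop:cover}, $H_0=\pi_1(\calD^\circ)$.
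\end{proof}

For $K=E_8(-1)^{\oplus2}\oplus\langle-2d\rangle$ and $\Gamma'$ the group acting trivially on $N^*/N$, the orbifold $\calD^\circ/\Gamma'$ parametrises K3 surfaces with a primitive ample class of degree $2d$. So in every degree its fundamental group is generated by the loops near one zero-dimensional cusp and one loop around the nodal locus. The corollary also applies to the lattice $V_+$ of \cite{EP} for every signature with $\alpha_r\ge3$, whether or not the singularity is smoothable.

\paragraph{Other approaches.}
For Arnold's 14 exceptional singularities, E.~Looijenga \cite{Lo} identified the complement of the discriminant with a dense open subset of a quotient of the cone over $\calD^\circ$. A generic line in the unfolding then gives a finite set of generating meridians. This depends on the existence of a hypersurface singularity with Milnor lattice $N$. D.~Allcock and T.~Basak \cite{AB} found generators for the fundamental group of a complex hyperbolic mirror complement by a reduction theory of meridians based at a cusp, which uses the geometry of the Leech lattice. In our argument the lattice $K$ plays no role.

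The mechanism of Lemma~\ref{lem:tube} goes back to H.~Kerner's work on coverings and envelopes of holomorphy \cite{Ke}. Step 3 of Proposition~\ref{prop:cover} is a form of the pseudoconcavity of modular groups discovered by A.~Andreotti and H.~Grauert \cite{AG}. It is analogous to the automatic convergence of symmetric formal Fourier--Jacobi series \cite{BR}, with a section of a covering in place of a modular form. The method yields generators only, and we have not determined the relations among them.

\begin{thebibliography}{HMS}

\bibitem[AB]{AB} D.~Allcock, T.~Basak: Geometric generators for braid-like groups. Geom. Topol. 20 (2016), 747--778.

\bibitem[AG]{AG} A.~Andreotti, H.~Grauert: Algebraische K\"orper von automorphen Funktionen. Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1961), 39--48.

\bibitem[BB]{BB} A.~Bayer, T.~Bridgeland: Derived automorphism groups of K3 surfaces of Picard rank 1. Duke Math. J. 166 (2017), 75--124.

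\bibitem[BM]{BM} A.~Bayer, E.~Macr\`\i: MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations. Invent. Math. 198 (2014), 505--590.

\bibitem[Br]{Br} T.~Bridgeland: Stability conditions on K3 surfaces. Duke Math. J. 141 (2008), 241--291.

\bibitem[BW]{BR} J.~H.~Bruinier, M.~Westerholt-Raum: Kudla's modularity conjecture and formal Fourier--Jacobi series. Forum Math. Pi 3 (2015), e7.

\bibitem[E]{E} W.~Ebeling: An arithmetic characterisation of the symmetric monodromy groups of singularities. Invent. Math. 77 (1984), 85--99.

\bibitem[EP]{EP} W.~Ebeling, D.~Ploog: McKay correspondence for the Poincar\'e series of Kleinian and Fuchsian singularities. arXiv:0809.2738.

\bibitem[FLL]{FLL} Y.-W.~Fan, T.-J.~Lee, C.~Li: Contractibility of stability spaces of K3 categories I: A convexity criterion. arXiv:2612.42107.

\bibitem[GR]{GR} H.~Grauert, R.~Remmert: Konvexit\"at in der komplexen Analysis. Comment. Math. Helv. 31 (1956), 152--183.

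\bibitem[GHS]{GHS} V.~Gritsenko, K.~Hulek, G.~K.~Sankaran: Abelianisation of orthogonal groups and the fundamental group of modular varieties. J. Algebra 322 (2009), 463--478.

\bibitem[H\"o]{Ho} L.~H\"ormander: An Introduction to Complex Analysis in Several Variables. Third edition, North-Holland, 1990.

\bibitem[Hum]{Hum} J.~E.~Humphreys: Reflection Groups and Coxeter Groups. Cambridge University Press, 1990.

\bibitem[H1]{Hab} D.~Huybrechts: Derived and abelian equivalence of K3 surfaces. J. Algebraic Geom. 17 (2008), 375--400.

\bibitem[H2]{HK3} D.~Huybrechts: Lectures on K3 Surfaces. Cambridge University Press, 2016.

\bibitem[HMS]{HMS} D.~Huybrechts, E.~Macr\`\i, P.~Stellari: Derived equivalences of K3 surfaces and orientation. Duke Math. J. 149 (2009), 461--507.

\bibitem[IU]{IU} A.~Ishii, H.~Uehara: Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces. J. Differential Geom. 71 (2005), 385--435.

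\bibitem[JP]{JP} M.~Jarnicki, P.~Pflug: Extension of Holomorphic Functions. De Gruyter, 2000.

\bibitem[Ke]{Ke} H.~Kerner: \"Uberlagerungen und Holomorphieh\"ullen. Math. Ann. 144 (1961), 126--134.

\bibitem[KO]{KO} S.~A.~Kuleshov, D.~O.~Orlov: Exceptional sheaves on del Pezzo surfaces. Russian Acad. Sci. Izv. Math. 44 (1995), 479--513.

\bibitem[Lo]{Lo} E.~Looijenga: The smoothing components of a triangle singularity. II. Math. Ann. 269 (1984), 357--387.

\bibitem[Ou]{Ou} G.~Ouchi: Connected components of spaces of stability conditions on twisted K3 surfaces. arXiv:2612.44494.

\bibitem[ST]{ST} P.~Seidel, R.~Thomas: Braid group actions on derived categories of coherent sheaves. Duke Math. J. 108 (2001), 37--108.

\bibitem[St]{St} K.~Stein: \"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume. Arch. Math. 7 (1956), 354--361.

\end{thebibliography}

\end{document}
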